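# Geometric transition in dimension four from a truncated cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Riolo and Seppi on geometric transition from hyperbolic to anti-de Sitter cone structures in dimension four. The key observation is that the underlying polytope, due to Kerckhoff and Storm in the hyperbolic case, is at all times the same 4-cube, truncated along the polar hyperplanes of fourteen of its vertices. A few inequalities then replace both Vinberg's theory and the computer calculation of the original proof.

## 1. Introduction

This paper contains an elementary proof that certain 4-manifolds support a geometric transition. The result is Theorem 1.1, and we first recall where it comes from.

### Collapse and transition

Thurston [Thu] observed that a path of hyperbolic cone structures on a 3-manifold can flatten onto a hyperbolic 2-orbifold. Danciger [Dan] showed that, once the collapsing direction is stretched by projective maps, such a path can often be continued by anti-de Sitter (AdS) structures. The structure at the junction is modelled on his *half-pipe* geometry. Diaf [Dia] obtained further three-dimensional examples by doubling convex cores.

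### The four-dimensional examples

Kerckhoff and Storm [KS] found a path of hyperbolic 4-polytopes which flattens onto the ideal right-angled cuboctahedron $\mathcal C\subset\mathbb H^3$. Martelli and Riolo [MR] assembled these polytopes into collapsing cone-manifolds. Riolo and Seppi [RS] then continued the path beyond the collapse; see also the survey [Sep]. We prove their theorem in the following form.

**Theorem 1.1.** *Let the hyperbolic 3-manifold $\mathcal N$ be a finite orbifold cover of $\mathcal C$. Then $\mathcal X=\mathcal N\times S^1$ carries a smooth family $\{\sigma_t\}_{t\in(-1,1]}$ of simple projective cone-manifold structures, whose singular locus is a fixed compact foam $\Sigma$. Each $\sigma_t$ is conjugate to a cusped structure of finite volume, which is*

- *a hyperbolic orbifold structure with cone angles $\pi$, if $t=1$;*
- *hyperbolic, with all cone angles equal to $\alpha_t=2\pi-4\arctan\sqrt t$, if $t>0$;*
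- *half-pipe, with spacelike singularity, if $t=0$;*
- *anti-de Sitter, with spacelike singularity of magnitude $\beta_t=-4\operatorname{artanh}\sqrt{-t}$, if $t<0$.*

*When $t\to0^\pm$, the hyperbolic and AdS structures on $\mathcal X\smallsetminus\Sigma$ degenerate to the complete hyperbolic structure of $\mathcal N$.*

Here $\alpha_t$ decreases from $2\pi$ to $\pi$, and $\beta_t$ increases from $-\infty$ to $0$. So this is [RS, Theorem 1.1] with $\epsilon=1$, and it covers the whole path constructed there. The family is smooth, rather than $C^1$, because of a different choice of parameter.

### The proof: truncating a cube

The proof in [RS] determines the face structure of a polytope given by a table of 22 half-spaces. On the hyperbolic side this is taken from [KS, MR], which use Vinberg's theory of acute-angled polytopes. On the AdS and half-pipe side the 46 vertices are found by computer. The gluing is then checked on each type of vertex link, and the half-pipe reflections are obtained as rescaled limits.

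We instead fix the cube $[-1,1]^4$ and let a quadratic form $q_s$ vary. The polytope is what remains of the cube after cutting off all its vertices except $\pm(1,1,1,1)$ along their polar hyperplanes. Polarity accounts for the right angles, for the reflections, and for the fact that the polytope stays inside the model space. The incidences needed for the gluing are read off from the signs of four numbers (Proposition 3.2). We never list the vertices or their links, and the three geometries are treated together. Apart from the definitions, nothing is assumed from [KS, MR, RS]. We use only basic facts on reflection groups, orbifold coverings [Thu, Chapter 13] and flows.

The polytopes are those of [KS, RS], and the gluing pattern is that of [MR, RS]. Polar truncation is a standard operation on hyperideal polyhedra; see [BB], and [CS] for the AdS case. Kolpakov and Martelli [KM, Section 1.3] exploit a correspondence between the 4-cube and the ideal 24-cell, from which the path of [KS] starts. The convexity argument in Proposition 3.2(4) is familiar from the theory of Coxeter groups [Dye, DGK], and Proposition 3.6 adapts the usual proof of Ehresmann's fibration theorem. Our contribution is to describe the whole transition by one truncated cube and to derive the theorem from this description.

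### Organisation of the paper

Section 2 contains the definitions. In Section 3 we study the truncated cube, glue copies of it, and prove Theorem 1.1.

## 2. Geometric transition, cusps and cone-manifolds

The notions below are those of [RS, Sections 2, 3 and 5], which build on [Dan].

### 2.1. The three geometries

For $s\in\mathbb R$, let $b_s$ be the bilinear form on $\mathbb R^5$ associated with
$$q_s(x)=-x_0^2+x_1^2+x_2^2+x_3^2+s\,x_4^2 .$$
Let $\mathbb X_s$ be the subset $\{q_s<0\}$ of the projective sphere $(\mathbb R^5\smallsetminus\{0\})/\mathbb R_{>0}$, with the further condition $x_0>0$ when $s\ge0$. Let $G_s$ be the group of linear maps of determinant $\pm1$ preserving $q_s$ and $\mathbb X_s$. The map
$$\mathfrak c_s=\operatorname{diag}\big(1,1,1,1,\sqrt{|s|}\big)$$
conjugates $(G_s,\mathbb X_s)$ to hyperbolic geometry if $s>0$, and to AdS geometry if $s<0$. The pair $(G_0,\mathbb X_0)$ is half-pipe geometry, and $\mathfrak c_0$ projects $\mathbb X_0$ onto $\mathbb H^3=\mathbb X_0\cap\{x_4=0\}$.

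In an affine chart, the invariant volume is a constant times $(-q_s)^{-5/2}$ times Lebesgue measure. For $s\le0$, a hyperplane is *spacelike* if $q_s$ has signature $(-,+,+,+)$ on it.

### 2.2. Families and degeneration

A family of projective structures on a manifold is *smooth* if it has developing maps $\mathrm{dev}_s(m)$ that are smooth in $(m,s)$ and holonomies $\rho_s(\gamma)$ that are smooth in $s$. For cone structures, this refers to the regular locus.

Consider a family of $(G_s,\mathbb X_s)$-structures on $(\mathcal N\times S^1)\smallsetminus\Sigma$. The associated hyperbolic and AdS structures *degenerate to $\mathcal N$* if, as $s\to0$:

- $\mathfrak c_s\circ\mathrm{dev}_s$ converges to a submersion, which is a lift of the projection to $\mathcal N$ followed by the developing map of $\mathcal N$;
- $\mathfrak c_s\rho_s\mathfrak c_s^{-1}$ converges to a representation which preserves $\mathbb H^3$ and for which this submersion is equivariant.

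### 2.3. Cusps

Let $p$ be a null vector of $q_s$ with $x_0(p)>0$. Put
$$h=-b_s(p,\cdot),\qquad \eta=-q_s/h^2 .$$
For $R>0$, the subsets $\{\eta>R\}$ and $\{\eta=R\}$ of the chart $\{h>0\}$ are a *horoball* and its *horosphere*. (In the upper half-space models of [RS], $\sqrt\eta$ is the height.) A *cusp* is the quotient of a horoball by a subgroup of $G_s$ which fixes $p$ and acts freely, properly and cocompactly on the horosphere. A structure is *cusped* if the complement of some compact set is a finite union of cusps.

### 2.4. Simple cone-manifolds

Let $\mathcal T\subset\mathbb X_s$ be defined by $\ell_1,\dots,\ell_4\le0$ for four independent linear forms, and choose reflections $r_i\in G_s$ fixing $\ker\ell_i$. The double $D(\mathcal T)$ has a $(G_s,\mathbb X_s)$-structure away from the faces of codimension at least two: near the $i$-th facet, the second copy of $\mathcal T$ is laid out as $r_i(\mathcal T)$. The remaining faces give the singular strata.

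A *simple $(G_s,\mathbb X_s)$-cone-manifold* is a stratified manifold with charts in such doubles, where changes of chart preserve the strata and are locally given on each stratum by elements of $G_s$. It is a special case of a *simple projective cone-manifold*, for which arbitrary projective reflections and maps are allowed. Its singular locus is a *foam*, that is, it is locally modelled on the cone over the 1-skeleton of a tetrahedron. For $s\le0$, the singularity is *spacelike* if all the hyperplanes $\ker\ell_i$ are.

Suppose that $s\neq0$ and $\ell_i=b_s(n_i,\cdot)$ up to a common factor, with $q_s(n_i)$ independent of $i$. Put $\kappa=b_s(n_i,n_j)/q_s(n_i)$ for some $i\ne j$. If $s>0$, the corresponding 2-stratum has *cone angle* $2\theta$, where $\cos\theta=-\kappa$. If $s<0$ and the singularity is spacelike, it has *magnitude* $-2\varphi$, where $\varphi>0$ and $\cosh\varphi=|\kappa|$.

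## 3. Transition in dimension four

From now on, $s$ belongs to $J=(-1,\tfrac12)$.

### 3.1. A truncated cube

We use linear coordinates $(w_0;w)\in\mathbb R\times\mathbb R^4$ given by
$$x_0=\sqrt2\,w_0,\qquad
\begin{pmatrix}x_1\\x_2\\x_3\\x_4\end{pmatrix}
=\frac12\begin{pmatrix}1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\\1&1&1&1\end{pmatrix}
\begin{pmatrix}w_1\\w_2\\w_3\\w_4\end{pmatrix}.$$
Write $\mathbf 1=(1,1,1,1)$, let $\bar w$ be the mean of $w_1,\dots,w_4$, and set
$$y=y(w)=w-(1-s)\,\bar w\,\mathbf 1 .$$
The matrix above is orthogonal and $x_4=2\bar w$. Therefore
$$b_s\big((u_0;u),(w_0;w)\big)=u\cdot y-2u_0w_0,\qquad\qquad \sum_i y_i=4s\bar w. \tag{1}$$
A point $w\in\mathbb R^4$ is identified with $(1;w)$.

Let $K=[-1,1]^4$, and let $V$ be the set of its 14 vertices other than $\pm\mathbf 1$. Consider the 22 linear forms
$$\ell_i^\pm=\pm w_i-w_0\quad(1\le i\le4),\qquad\qquad f_v=b_s(v,\cdot)\quad(v\in V).$$
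We call the $\ell_i^\pm$ *lids* and the $f_v$ *walls*, and use the same words for their zero sets. Our polytope is the set where all 22 forms are non-positive:
$$\overline{\mathcal P}_s=\{w\in K\mid v\cdot y\le2\ \text{ for all } v\in V\}.$$
It contains $0$ in its interior, and the whole construction is symmetric under $w\mapsto-w$ and under permutations of coordinates. A wall or lid is *active* at a point if it vanishes there.

If $v\in V$, then $\bar v\in\{0,\pm\frac12\}$. If $v,v'\in V$ are joined by an edge of $K$, then $v\cdot v'=2$ and one of $\bar v,\bar v'$ is zero. So (1) gives
$$q_s(v)\in\{2,\,1+s\},\qquad\qquad b_s(v,v')=0\ \text{ for adjacent } v,v'\in V. \tag{2}$$

The twelve points $e_i-e_j$ with $i\ne j$ will be called *roots*. At a root we have $y=w$. Hence it belongs to $\overline{\mathcal P}_s$ and is null for $q_s$. The forms active at $e_i-e_j$ are $\ell_i^+$, $\ell_j^-$, and the four walls with $v_i=1$, $v_j=-1$. We put
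$$\mathcal P_s=\overline{\mathcal P}_s\smallsetminus\{\text{roots}\}.$$

*Remark 3.1.* Let $s=\tau|\tau|$, where $\tau$ is the parameter of [RS]. In the coordinates $x$, our forms are positive multiples of those in [RS, Table 3]. The lids are the half-spaces $\boldsymbol i^+$, and the walls are the $\boldsymbol i^-$ and $\boldsymbol A,\dots,\boldsymbol F$. We will not use this.

### 3.2. Combinatorics of the truncated cube

For $w\in\overline{\mathcal P}_s$, let $V(w)=\{v\in V\mid f_v(w)=0\}$. The next proposition is all we need to know about the faces.

**Proposition 3.2.** *Let $w\in\overline{\mathcal P}_s$.*

1. *If $w_i=1$ and $w_j=-1$, then $w$ is the root $e_i-e_j$.*

*If $w$ is not a root, then:*

2. *every lid containing $w$ contains every $v\in V(w)$;*
3. *$V(w)$ is empty, a single vertex, or a pair of adjacent vertices;*
4. *$q_s(w)<0$.*

*In particular, $\mathcal P_s=\overline{\mathcal P}_s\cap\mathbb X_s$.*

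*Proof.* For (1), let $k,l$ be the other two indices. Since $y_i-y_j=w_i-w_j=2$, the four walls with $v_i=1$, $v_j=-1$ give $\pm y_k\pm y_l\le0$. So $y_k=y_l=0$, that is, $w_k=w_l=(1-s)\bar w$. Summing the coordinates gives $4\bar w=2(1-s)\bar w$. As $s\neq-1$, we get $\bar w=0$ and $w_k=w_l=0$.

For (2) and (3), we may assume that there is some $v\in V(w)$. We claim that $y$ has both a positive and a negative entry. If not, by symmetry we may suppose that all $y_j\ge0$. Choosing $i$ with $v_i=-1$, we have
$$2=v\cdot y\le\sum_jy_j-2y_i=2(1+s)\bar w-2w_i\le2(1+s)\bar w+2 .$$
Thus $0\le\bar w\le1$. But then $2=v\cdot y\le\sum_j y_j=4s\bar w<2$, a contradiction.

Call a vertex $u$ of $K$ a *sign vector* if $u_iy_i=|y_i|$ for all $i$. By the claim, every sign vector lies in $V$, so
$$2=v\cdot y\le\sum_i|y_i|\le2 .$$
Hence $V(w)$ is exactly the set of sign vectors.

The claim also says that $c=(1-s)\bar w$ lies strictly between two coordinates of $w$, so $|c|<1$. If $w_i=\pm1$, then $y_i=w_i-c$ is non-zero and has the sign of $w_i$. This proves (2).

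If two entries of $y$ vanished, the other two would satisfy $2=y_i-y_j=w_i-w_j$, and $w$ would be a root by (1). So at most one entry vanishes, which proves (3).

For (4), assume by symmetry that $\bar w\ge0$. No edge of $K$ has endpoints whose means have strictly opposite signs. Therefore $w$ is a convex combination $\sum\lambda_vv$ of vertices with $\bar v\ge0$, and these lie in $V\cup\{\mathbf 1\}$. Since $b_s(\mathbf 1,w)=4s\bar w-2<0$, we get
$$q_s(w)=\sum\lambda_v\,b_s(v,w)\le0 .$$
If equality held, only vertices of $V(w)$ would occur in the sum. By (3) and Equation (2) these are pairwise orthogonal, and we would have $q_s(w)=\sum\lambda_v^2\,q_s(v)>0$, which is absurd. $\square$

### 3.3. Reflections and ends

We attach to each of the 22 forms $f$ a *pole* $n_f\in\mathbb R^5$. The pole of $f_v$ is $v$. The pole of $\ell_i^\pm$ is
$$n_i^\pm=\big(2s\,;\ \pm(4s\,e_i+(1-s)\mathbf 1)\big).$$
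For this vector $y=\pm4s\,e_i$, and so
$$b_s(n_i^\pm,\cdot)=4s\,\ell_i^\pm,\qquad \ell_i^\pm(n_i^\pm)=1+s,\qquad \ell_j^\pm(n_i^\pm)=1-3s\quad(j\ne i). \tag{3}$$
In all cases $b_s(n_f,\cdot)$ is a multiple of $f$, and $f(n_f)>0$. Define
$$r_f(x)=x-2\,\frac{f(x)}{f(n_f)}\,n_f ,$$
and write $r_v$ for $r_{f_v}$.

**Lemma 3.3.** *Each $r_f$ is a reflection in $G_s$, and depends smoothly on $s\in J$. The lids are spacelike when $s\le0$.*

*Proof.* Smoothness is clear. The map $r_f$ fixes $\ker f$ and negates the vector $n_f$, which is $b_s$-orthogonal to $\ker f$. So it preserves $q_s$ and has determinant $-1$. It preserves $\mathbb X_s$ because $\ker f$ meets $\mathbb X_s$. Indeed, for a wall we have $q_s(v)>0$, and a lid contains one of the points $\pm\mathbf 1$, where $q_s=4s-2<0$.

If $s<0$, a lid is the orthogonal complement of a vector with $q_s=4s(1+s)<0$. If $s=0$, its pole spans the kernel of $b_0$ and does not lie on the lid. In both cases the lid is spacelike. $\square$

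We call two of our forms $f,g$ *orthogonal* if $f(n_g)=g(n_f)=0$. Then $r_f$ commutes with $r_g$, negates $f$, and preserves $g$. Thus the reflections in $k$ pairwise orthogonal forms generate $(\mathbb Z/2\mathbb Z)^k$, and the set where these forms are non-positive is a fundamental domain.

**Corollary 3.4.** *At a point of $\mathcal P_s$, all active lids have the same sign, and each active wall is orthogonal to all the other active forms. The active forms are linearly independent.*

*Proof.* The first assertion is Proposition 3.2(1). Two active walls are orthogonal by Proposition 3.2(3) and Equation (2). If a wall $f_v$ and a lid $\ell$ are active, then $\ell(v)=0$ by Proposition 3.2(2), and so $f_v(n_\ell)=4s\,\ell(v)=0$.

Evaluating a linear relation among the active forms at $v$ shows that $f_v$ has coefficient zero. Only lids of one sign remain, and they are independent. $\square$

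Next we show that near a root the polytope is a cone over a 3-cube.

**Proposition 3.5.** *Let $p$ be a root, with $h$ and $\eta$ as in Section 2.3. There are linear forms $A_1,A_2,A_3$, smooth in $s$, with the following properties, where $a_k=A_k/h$.*

1. *The common kernel of $h,A_1,A_2,A_3$ is $\mathbb Rp$. Up to positive constants, the six forms active at $p$ are $\pm A_k-h$.*
2. *The functions $(a_1,a_2,a_3,\eta)$ identify the chart $\{h>0\}$ with $\mathbb R^4$. The reflection in $\pm A_k-h$ acts by $a_k\mapsto\pm2-a_k$ and fixes the other coordinates.*
3. *For large $R$, the sets $[-1,1]^3\times(R,\infty)$ form a basis of punctured neighbourhoods of $p$ in $\overline{\mathcal P}_s$. They have finite volume.*

*Proof.* We may take $p=e_1-e_2$, so that $h=2w_0-w_1+w_2$. Put
$$A_1=w_1+w_2,\qquad A_2=y_3+y_4,\qquad A_3=y_3-y_4 .$$
The forms $\pm A_1-h$ are $2\ell_1^+$ and $2\ell_2^-$. The forms $\pm A_2-h$ and $\pm A_3-h$ are the walls with poles $p\pm(e_3+e_4)$ and $p\pm(e_3-e_4)$ respectively. The common kernel is given by $w_1=-w_2=w_0$ and $y_3=y_4=0$. It is $\mathbb Rp$ by the computation in Proposition 3.2(1).

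On the affine hyperplane $\{h=1\}$, the fibres of $(a_1,a_2,a_3)$ are the lines parallel to $p$, and
$$\eta(x+\lambda p)=\eta(x)+2\lambda. \tag{4}$$
So $(a_1,a_2,a_3,\eta)$ are global coordinates with constant Jacobian.

The six reflections fix $p$ and preserve $q_s$, hence they preserve $h$ and $\eta$. The pole of $\pm A_k-h$ is annihilated by $A_j$ for $j\neq k$. Indeed, for $k=1$ its vector $y$ is a multiple of $e_1$ or $e_2$. For $k=2,3$ it has $w_1+w_2=0$, and $y_3=y_4$ or $y_3=-y_4$ respectively. So the reflection preserves these $a_j$ and negates $\pm a_k-1$. This proves (2).

Near $p$ only the six active inequalities matter, so $\overline{\mathcal P}_s\smallsetminus\{p\}$ agrees there with $\{h>0,\ |a_k|\le1\}$. By Equation (4), a point of this set tends to $p$ exactly when $\eta\to+\infty$. The volume in (3) is a constant times $\int_R^\infty\eta^{-5/2}\,d\eta$. $\square$

### 3.4. A family of orbifolds

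Let $Z_s$ be the set of points of $\overline{\mathcal P}_s$ lying on two lids of the same sign. It is compact, contains $\pm\mathbf 1$, and contains no root. By Corollary 3.4, the forms active at a point of
$$\mathcal P_s^\times=\mathcal P_s\smallsetminus Z_s$$
are pairwise orthogonal. Their reflections therefore make $\mathcal P_s^\times$ a $(G_s,\mathbb X_s)$-orbifold.

Consider the subsets of $\mathbb R^4\times J$
$$\mathbf P=\{(w,s)\mid w\in\overline{\mathcal P}_s\},\qquad \mathbf P^\times=\{(w,s)\mid w\in\mathcal P^\times_s\}.$$
By Lemma 3.3, $\mathbf P^\times$ is a smooth orbifold, with local reflections $(w,s)\mapsto(r_f(w),s)$.

**Proposition 3.6.** *There are homeomorphisms $\phi_s\colon\overline{\mathcal P}_0\to\overline{\mathcal P}_s$, with $\phi_0=\mathrm{id}$, which preserve the set of active forms at each point, and such that $(w,s)\mapsto(\phi_s(w),s)$ is a diffeomorphism of orbifolds $\mathcal P_0^\times\times J\to\mathbf P^\times$.*

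*Proof.* Near each point of $\mathbf P$, we can complete $s$ to a system of coordinates in which the active forms do not depend on $s$. This follows from Proposition 3.5(1) at a root, and from Corollary 3.4 elsewhere. Patch the local fields $\partial/\partial s$ by a partition of unity. We get a smooth vector field $\xi$ near $\mathbf P$, tangent to every wall and lid, with $ds(\xi)=1$.

Since $\mathbf P\to J$ is proper, the trajectories of $\xi$ in $\mathbf P$ are defined over all of $J$, and the active forms are constant along them. In particular, the flow preserves the closed set $\mathbf Z=\mathbf P\smallsetminus\mathbf P^\times$ of points lying on at least two lids.

It remains to make the flow smooth across the mirrors. At $x\in\mathbf P^\times$, the vector $\xi(x)$ is tangent to the mirrors through $x$, so it is fixed by the local group. Averaging $\xi$ over this group therefore does not change its value at $x$. Patching these averages, on small enough neighbourhoods, by an orbifold partition of unity gives a smooth vector field $\xi'$ on the orbifold $\mathbf P^\times$ with
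$$ds(\xi')=1,\qquad |\xi'-\xi|\le\operatorname{dist}(\cdot,\mathbf Z)$$
in the Euclidean metric. Being locally invariant, $\xi'$ is also tangent to the mirrors.

Over a compact subinterval of $J$ the field $\xi$ is Lipschitz, so $|\xi'(x)-\xi(z)|\le C|x-z|$ for $x\in\mathbf P^\times$ and $z\in\mathbf Z$. By Gronwall's inequality, the distance between a trajectory of $\xi'$ and a trajectory of $\xi$ in $\mathbf Z$ changes by a factor of at most $e^{C|s-s'|}$, in either direction, between times $s$ and $s'$. Hence the trajectories of $\xi'$ never run into $\mathbf Z$ and are defined over all of $J$. Moreover, the flow of $\xi'$ is extended continuously by the flow of $\xi$ on $\mathbf Z$. Let $\phi_s$ be this extended flow, from time $0$ to time $s$. $\square$

### 3.5. Projection to the cuboctahedron

By Proposition 3.6, it suffices to determine the topology at $s=0$. There $\mathfrak c_0$ is the orthogonal projection $w\mapsto y=w-\bar w\mathbf 1$, and the walls depend only on $y$.

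In the hyperplane $\{\bar w=0\}$, where $\mathbb H^3$ is the ball $x_1^2+x_2^2+x_3^2<2$, the 14 wall inequalities read
$$|x_1|,|x_2|,|x_3|\le1,\qquad |x_1|+|x_2|+|x_3|\le2 .$$
They define the ideal right-angled cuboctahedron $\mathcal C$, whose ideal vertices are the roots. Let $g_v\in\operatorname{Isom}(\mathbb H^3)$ be the reflection in its face $\{f_v=0\}$. At $s=0$, the formula for $r_f$ gives
$$\mathfrak c_0\circ r_v=g_v\circ\mathfrak c_0,\qquad\qquad \mathfrak c_0\circ r_\ell=\mathfrak c_0\ \text{ for every lid }\ell. \tag{5}$$

**Lemma 3.7.** *There is a homeomorphism $\mathcal P_0\to\mathcal C\times[0,1]$ with first component $\mathfrak c_0$, which takes the union of the lids to $\mathcal C\times\{0,1\}$.*

*Proof.* A point $y+\lambda\mathbf 1$ with $\bar y=0$ lies in $\mathcal P_0$ exactly when $y\in\mathcal C$ and
$$-1-\min_iy_i\ \le\ \lambda\ \le\ 1-\max_iy_i .$$
It lies on a lid exactly when $\lambda$ is an endpoint. The interval varies continuously with $y$. It has positive length, because $|y|^2<2$ implies $y_i-y_j<2$. Rescale it affinely to $[0,1]$. $\square$

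### 3.6. From the polytope to cone-manifolds

The $g_v$ generate the reflection group $\Gamma_{\mathcal C}$ of $\mathcal C$. By hypothesis $\mathcal N=\Gamma\backslash\mathbb H^3$, where $\Gamma<\Gamma_{\mathcal C}$ is torsion-free and of finite index. Let $\Omega=\Gamma\backslash\Gamma_{\mathcal C}$. Then $\mathcal N$ is obtained from $\Omega\times\mathcal C$ by the identifications
$$(\omega,w)\sim(\omega g_v,w)\quad\text{whenever } f_v(w)=0 .$$
Let $\mathcal Y_s$ be obtained from $\Omega\times\mathcal P_s$ by the same rule. Let $\mathcal X_s$ be the double of $\mathcal Y_s$ along the lids, and let $\Sigma_s\subset\mathcal X_s$ be the preimage of $Z_s$.

**Proposition 3.8.** *The space $\mathcal X_s$ is a cusped, finite-volume, simple $(G_s,\mathbb X_s)$-cone-manifold, whose singular locus is the compact foam $\Sigma_s$. It is modelled on the doubles of*
$$\mathcal T^\pm=\mathbb X_s\cap\{\ell_1^\pm,\dots,\ell_4^\pm\le0\},$$
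*with the reflections of Lemma 3.3. The map $\mathcal X_s\smallsetminus\Sigma_s\to\mathcal P_s^\times$ is a finite covering of $(G_s,\mathbb X_s)$-orbifolds.*

*Proof.* Let $w\in\mathcal P_s$ and $k=|V(w)|$. By Proposition 3.2(3) and Equation (2), the $r_v$ with $v\in V(w)$ generate a group $\Delta\cong(\mathbb Z/2\mathbb Z)^k$, and the corresponding $g_v$ generate an isomorphic group. The latter acts freely on $\Omega$, because $\Gamma$ is torsion-free. So exactly $2^k$ copies of $\mathcal P_s$ meet at a point of $\mathcal Y_s$ over $w$, and they are glued in the same way as the $\Delta$-translates of $\mathcal P_s$ around $w$.

By Corollary 3.4, $\Delta$ preserves every lid active at $w$. These translates therefore fill out a neighbourhood of $w$ in the untruncated cube $K$. As the active lids have the same sign, this is a neighbourhood of $w$ in $\mathcal T^+$ or $\mathcal T^-$. Doubling gives a chart of $\mathcal X_s$ in $D(\mathcal T^\pm)$.

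The chart at a nearby point differs from this one by an element of $\Delta$, which commutes with the reflections in the lids through $w$. So the charts are compatible. The singular points are those lying on at least two lids. They form $\Sigma_s$, which is compact because $Z_s$ is compact and $\Omega$ is finite. If $w\notin Z_s$, the map to $\mathcal P_s^\times$ is, in our chart, the quotient by the local group at $w$. Thus it is a covering, of degree $2|\Omega|$.

By Proposition 3.5, $\mathcal P_s$ is the union of a compact subset of $\mathbb X_s$ and twelve ends of finite volume disjoint from $Z_s$. Each end is the quotient of a horoball $\mathbb R^3\times(R,\infty)$ by the reflection group $W$ of $[-1,1]^3$. The horoball is simply connected. So each component of the preimage of an end in $\mathcal X_s$ is the quotient of the horoball by a finite-index subgroup of $W$ acting freely, and this is a cusp. $\square$

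### 3.7. Transition and collapse

*Proof of Theorem 1.1.* By Lemma 3.7 we have $\mathcal Y_0\cong\mathcal N\times[0,1]$, with the lids as boundary. Hence $\mathcal X_0\cong\mathcal N\times S^1=\mathcal X$, and the projection to $\mathcal N$ is given by $\mathfrak c_0$ on each copy of $\mathcal P_0$. Put $\Sigma=\Sigma_0$.

Applying $\phi_s$ to each copy gives a stratum-preserving homeomorphism $(\mathcal X,\Sigma)\to(\mathcal X_s,\Sigma_s)$. Let $\sigma_t$ be the pull-back of the structure of Proposition 3.8, where
$$s=\frac t{2+t}.$$
This change of parameter is a sign-preserving diffeomorphism from $(-1,1]$ to $(-1,\frac13]$. So $\sigma_t$ is cusped, has finite volume, and belongs to the stated geometry. By Lemma 3.3, its singularity is spacelike for $t\le0$.

*Smoothness.* The universal cover of $\mathcal X\smallsetminus\Sigma$ is tiled by copies of the convex set $\mathcal P_0^\times$. On each tile,
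$$\mathrm{dev}_s=r_{f_1}\circ\cdots\circ r_{f_m}\circ\phi_s, \tag{6}$$
where $f_1,\dots,f_m$ are the walls and lids crossed by a path from a base tile. This sequence does not depend on $s$. Similarly, each $\rho_s(\gamma)$ is a fixed word in the $r_f$, so it is smooth in $s$ by Lemma 3.3. By Proposition 3.6, the map (6) is jointly smooth in the point and in $s$, including across the boundaries of the tiles.

*Angles.* By Equation (3), for $t\ne0$ every 2-stratum has
$$\kappa=\frac{1-3s}{1+s}=\frac{1-t}{1+t}.$$
For $t>0$, the equation $\cos\theta=-\kappa$ gives $\theta=\pi-2\arctan\sqrt t$. For $t<0$, the equation $\cosh\varphi=\kappa$ gives $\varphi=2\operatorname{artanh}\sqrt{-t}$. So $\alpha_t=2\theta$ and $\beta_t=-2\varphi$ are as stated.

At $t=1$, lids of the same sign are pairwise orthogonal. Then $D(\mathcal T^\pm)$ is the quotient of hyperbolic space by the orientation-preserving subgroup of $(\mathbb Z/2\mathbb Z)^4$. Thus $\sigma_1$ is an orbifold structure with cone angles $\pi$.

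*Degeneration.* As $s\to0$, the maps $\mathfrak c_s\circ\mathrm{dev}_s$ converge smoothly on compact sets to the submersion $\mathfrak c_0\circ\mathrm{dev}_0$. By (5) and (6), this is the lifted projection to $\mathcal N$ followed by the developing map of its complete structure.

In the coordinates $x$, write $\rho_s(\gamma)$ in blocks of sizes 4 and 1:
$$\rho_s(\gamma)=\begin{pmatrix}L_s&u_s\\ m_s&d_s\end{pmatrix},\qquad
\mathfrak c_s\,\rho_s(\gamma)\,\mathfrak c_s^{-1}=\begin{pmatrix}L_s&u_s/\sqrt{|s|}\\ \sqrt{|s|}\,m_s&d_s\end{pmatrix}.$$
Since $\rho_0(\gamma)\in G_0$, we have $u_0=0$ and $d_0=\pm1$. By smoothness, $u_s=O(s)$. The second matrix therefore tends to $\operatorname{diag}(L_0,\pm1)$, which preserves $\mathbb H^3$, and equivariance passes to the limit. So the hyperbolic and AdS structures degenerate to $\mathcal N$. $\square$
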